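\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\newcommand{\nplap}{\Delta^N_p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Simplicity by sliding]{On the simplicity of the first eigenvalue\\ of the normalized $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Crasta, Fragal\`a and Kawohl: for $1<p<\infty$, the first Dirichlet eigenvalue of the normalized $p$-Laplacian is simple in a smooth bounded domain with connected boundary. The proof slides a pair of points and uses no comparison principle for viscosity solutions. By sliding a segment instead, we also show that the boundary need not be connected.
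\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $p\in(1,+\infty)$, and let $\Omega\subset\R^n$ be a bounded domain which is smooth, meaning of class $C^{2,\alpha}$. This note concerns the positive viscosity solutions of
\begin{equation}\label{f:pb}
\begin{cases}
-\nplap u=\lambda u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where the normalized $p$-Laplacian is the operator
\[
\nplap u:=\Tr\big(A(\nabla u)\nabla^2u\big),\qquad
A(\xi):=\frac1p\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
It arises in tug-of-war games with noise \cite{PS}. It is not in divergence form, and its coefficients are discontinuous at the critical points of $u$.

Birindelli and Demengel \cite{BD06}, adapting \cite{BNV}, defined the first eigenvalue $\overline\lambda_p(\Omega)$ as the supremum of those $\lambda$ for which the equation in \eqref{f:pb} has a positive supersolution. They showed that \eqref{f:pb} has a positive solution when $\lambda=\overline\lambda_p(\Omega)$. Its uniqueness up to scaling is the main theorem of Crasta, Fragal\`a and Kawohl \cite{CFK}; for the Faber--Krahn problem raised in the same paper, see \cite{CF}. Our first aim is a simpler proof of their theorem.

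\begin{theorem}\label{t:simple}
Let $\Omega\subset\R^n$ be a smooth bounded domain with connected boundary, and let $u,v$ be positive eigenfunctions associated with $\overline\lambda_p(\Omega)$. Then $u=tv$ in $\Omega$ for some $t>0$.
\end{theorem}

The proof in \cite{CFK} follows Sakaguchi \cite{Sak}, and is close to the one given by Birindelli and Demengel \cite{BD10} for a different class of singular operators. Its plan, which we keep, is to show that $v/u$ equals both its supremum and its infimum in a collar of $\partial\Omega$. In \cite{CFK} and \cite{BD10} this rests on two tools. One is a boundary point lemma for the \emph{difference} of two solutions; \cite{CFK} gets it by linearizing the equation up to $\partial\Omega$, which requires control of second derivatives there. The other is a comparison principle for viscosity solutions, needed to get past the critical points.

We use neither tool. The second derivative test for $v/u^\theta$, with $\theta<1$, shows that $v/u$ attains its supremum inside $\Omega$. To see that it does so in the collar, we maximize $v(x)/u(y)$ over $|x-y|\le r$. A maximizing pair automatically avoids the critical points, so the classical strong maximum principle lets it slide. Two solutions are thus compared only at interior points where both are $C^2$. Apart from textbook linear theory, the only result we quote is the $C^{1,\beta}$ regularity of solutions, which the earlier proofs also need.

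With half a page more, the same idea answers a question left open in \cite{CFK}.

\begin{theorem}\label{t:general}
Theorem \ref{t:simple} remains true if $\partial\Omega$ is not connected.
\end{theorem}

To our knowledge this is new. For the operators of \cite{BD10}, the case of two boundary components was settled there in dimension two, by means of Sard's theorem. If an isometry $R$ maps $\Omega$ onto itself, then $u\circ R$ is an eigenfunction with the same maximum as $u$, so we obtain:

\begin{corollary}
In any smooth bounded domain, the positive eigenfunctions associated with $\overline\lambda_p(\Omega)$ are invariant under all isometries of the domain.
\end{corollary}

The devices we combine have well-known origins. Sliding goes back to Berestycki and Nirenberg \cite{BN}, and Barles and Busca \cite{BB} used translations to deal with vanishing gradients. Extrema over small balls appear in the uniqueness proof of Armstrong and Smart \cite{AS}. Perturbing the logarithm of an eigenfunction is familiar from \cite{JLM}. The difference quotient in the proof of Theorem \ref{t:general} is modelled on the classical Haar--Rad\'o lemma.

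Section \ref{sec:proofs} contains the definition of solution, three short lemmas, and the proofs of the two theorems. The proof of Theorem \ref{t:simple} does not depend on that of Theorem \ref{t:general}.

\section{Proofs}\label{sec:proofs}

The matrix $A(\xi)$ is smooth and $0$-homogeneous in $\xi\ne0$. It is uniformly positive definite, and $A(\xi)\xi=c\,\xi$ with $c:=(p-1)/p$. The following is the usual definition, equivalent to the one in \cite{CFK}.

\begin{definition}\label{d:visc}
A function $u\in C(\overline\Omega)$ is a viscosity solution of $-\nplap u=f$ if, whenever $\varphi$ is $C^2$ near $x\in\Omega$ and $u-\varphi$ has a local maximum (respectively, minimum) at $x$,
\[
-\Tr\big(A(\xi)\nabla^2\varphi(x)\big)\le f(x)\qquad(\text{respectively, }\ge f(x)).
\]
Here $\xi=\nabla\varphi(x)$ if this vector is nonzero; otherwise the inequality is required for some $\xi\neq0$.
\end{definition}

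From now on $u$ and $v$ are positive solutions of \eqref{f:pb} with the same $\lambda$, and
\[
U:=\log u,\qquad V:=\log v .
\]
All statements about $u$ apply to $v$ as well.

\begin{remark}\label{r:reg}
We record three standard facts.

(i) If $f\in C(\overline\Omega)$, a viscosity solution of $-\nplap u=f$ vanishing on $\partial\Omega$ belongs to $C^{1,\beta}(\overline\Omega)$ for some $\beta>0$. See \cite[Theorem 1.1]{APR} for the interior and \cite[Section 4]{BK} for the boundary.

(ii) Near any point of $\Omega$ where $\nabla u\ne0$, the function $u$ is $C^2$, and therefore
\begin{equation}\label{f:log}
-\Tr\big(A(\nabla U)\nabla^2U\big)=\lambda+c\,|\nabla U|^2 .
\end{equation}
Indeed, $A(\nabla u)$ is H\"older continuous on a small ball $B$ around the point. By Schauder theory \cite[Theorem 6.13]{GT}, there is $w\in C^2(B)\cap C(\overline B)$ with $-\Tr(A(\nabla u)\nabla^2w)=\lambda u$ in $B$ and $w=u$ on $\partial B$. By Definition \ref{d:visc}, for $\e>0$ the function $u-w+\e|x|^2$ has no maximum in $B$ and $u-w-\e|x|^2$ has no minimum in $B$. Hence $u=w$.

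(iii) We have $\lambda>0$. Indeed, for small $\e>0$ the function $u+\e|x|^2$ has a maximum point in $\Omega$, and there $\lambda u\ge2\e\Tr A(\xi)>0$.
\end{remark}

\begin{lemma}[Minima over balls]\label{l:hopf}
If $B\subset\Omega$ is an open ball and $y$ minimizes $u$ over $\overline B$, then $\nabla u(y)\ne0$. In particular, $\nabla u\ne0$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
This is Hopf's barrier argument. Say $B=B_r(0)$. Since $\lambda u>0$, testing with constants shows that $u$ has no local minimum in $\Omega$. So $y\in\partial B$ and $u>u(y)$ in $B$. Put $\varphi(x):=u(y)+\e(|x|^{-k}-r^{-k})$, with $k>0$ so large that
\[
\nplap\varphi=\frac{\e k}{p}\big[(p-1)(k+1)-(n-1)\big]|x|^{-k-2}\ge0 .
\]
Then $u-\varphi$ has no local minimum in the annulus $r/2<|x|<r$. For small $\e>0$ it is nonnegative on the boundary of the annulus, hence inside. As it vanishes at $y$, we get $\nabla u(y)\cdot y\le\nabla\varphi(y)\cdot y<0$. The last assertion follows by taking balls tangent to $\partial\Omega$.
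\end{proof}

\begin{lemma}[Sliding]\label{l:slide}
Let $x,y\in\Omega$ with $\nabla u(y)\ne0$. If $W(h):=V(x+h)-U(y+h)$ has a local maximum at $h=0$, then $W$ is constant near $0$.
\end{lemma}

\begin{proof}
We have $\nabla V(x)=\nabla U(y)\neq0$, so \eqref{f:log} holds for $V$ near $x$ and for $U$ near $y$. Evaluate $V$ at $x+h$ and $U$ at $y+h$, and subtract the equations. For small $h$,
\[
\Tr\big(A(\nabla V)\nabla^2W\big)
=\Tr\big([A(\nabla U)-A(\nabla V)]\nabla^2U\big)+c\big(|\nabla U|^2-|\nabla V|^2\big)\ge-C|\nabla W| .
\]
Thus $\Tr(A(\nabla V)\nabla^2W)+b\cdot\nabla W\ge0$ with $b$ bounded. By the strong maximum principle \cite[Theorem 3.5]{GT}, a $C^2$ solution of such an inequality is constant near a local maximum point.
\end{proof}

\begin{lemma}[The supremum is attained]\label{l:max}
The function $V-U$ has a maximum point in $\Omega$.
\end{lemma}

\begin{proof}
By Remark \ref{r:reg}(i) and Lemma \ref{l:hopf}, $u$ and $v$ are comparable to $\dist(\cdot,\partial\Omega)$, so $V-U$ is bounded. For $\frac12<\theta<1$, the function $V-\theta U$ therefore tends to $-\infty$ at $\partial\Omega$ and has a maximum point $x_\theta\in\Omega$. There $\nabla V=\theta\nabla U$. If this vector is nonzero, then also $A(\nabla V)=A(\nabla U)$ and $\nabla^2V\le\theta\nabla^2U$ at $x_\theta$, and \eqref{f:log} gives
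\[
\lambda+c\,\theta^2|\nabla U|^2\ge\theta\big(\lambda+c\,|\nabla U|^2\big),
\qquad\text{that is,}\qquad c\,\theta\,|\nabla U|^2\le\lambda .
\]
In either case $x_\theta$ lies in the compact set $\{x\in\overline\Omega:\ c\,|\nabla u|^2\le2\lambda u^2\}$, which does not meet $\partial\Omega$ by Lemma \ref{l:hopf}. Any limit point of $x_\theta$ as $\theta\to1$ thus lies in $\Omega$ and maximizes $V-U$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{t:simple}.}
Choose $\delta>0$ so small that the collar
\[
\mathcal C:=\{x\in\Omega:\ \dist(x,\partial\Omega)<2\delta\}
\]
is connected and contains no critical point of $u$ or $v$. Let $M:=\max_\Omega(V-U)$, which exists by Lemma \ref{l:max}. We claim that $V-U$ takes the value $M$ in $\mathcal C$.

Suppose not, and let $D:=\{x\in\Omega:\dist(x,\partial\Omega)\ge\delta\}$. Since $\partial D\subset\mathcal C$ is compact, there is $r\in(0,\delta)$ such that $V(x)-U(y)<M$ whenever $x\in\partial D$ and $|x-y|\le r$. Maximize $V(x)-U(y)$ over the compact set
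\[
\{(x,y):\ x\in D,\ |x-y|\le r\},
\]
and among the maximizers take one with largest first coordinate $x_1$. The maximum is at least $M$, so $x$ is interior to $D$. The point $y$ minimizes $u$ over $\overline{B_r(x)}$, so $\nabla u(y)\ne0$ by Lemma \ref{l:hopf}. By Lemma \ref{l:slide}, $(x+h,y+h)$ is a maximizer for every small $h$. This contradicts the choice of $x_1$ and proves the claim.

The set $\{V-U=M\}\cap\mathcal C$ is thus nonempty. It is closed in $\mathcal C$, and it is open by Lemma \ref{l:slide} with $x=y$. Hence $V-U$ equals its maximum throughout $\mathcal C$. Exchanging $u$ and $v$, it also equals its minimum there. So $V-U$ is constant in $\Omega$.
\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{t:general}.}
By Lemma \ref{l:max} we may scale $v$ so that $\max_\Omega(V-U)=0$. Suppose that $G:=\{x\in\Omega: V<U\}$ is nonempty. Since $\Omega$ is connected, $\Gamma:=\Omega\cap\partial G$ is nonempty too. Lemma \ref{l:slide} with $x=y$ shows that
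\begin{equation}\label{f:gamma}
U=V\quad\text{and}\quad\nabla U=\nabla V=0\qquad\text{on }\Gamma .
\end{equation}
In particular $\Gamma$ is compact, by Lemma \ref{l:hopf}. Fix an open set $\omega$ with $\Gamma\subset\omega\Subset\Omega$, and put $H:=\overline G\cap\overline\omega$. We have $V<U$ on the compact set $H\cap\partial\omega$. Hence there is $r>0$ such that $V(x)<U(y)$ for every segment $[x,y]\subset H$ of length at most $r$ that meets $\partial\omega$.

Call $(x,y)$ \emph{admissible} if $[x,y]\subset H$ and $0<|x-y|\le r$, and let $\Lambda$ be the supremum over admissible pairs of
\[
Q(x,y):=\frac{V(x)-U(y)}{|x-y|}.
\]

\emph{Step 1: $\Lambda>0$.} Centre a ball $B$ at a point of $G$ close to $\Gamma$, with radius equal to its distance from $\Gamma$. Then $\overline B\subset H$, the diameter of $B$ is at most $r$, and there is $x\in\partial B\cap\Gamma$. By \eqref{f:gamma} and Lemma \ref{l:hopf}, $x$ does not minimize $u$ over $\overline B$. So $U(y)<U(x)=V(x)$ for some $y\in\overline B$.

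\emph{Step 2: the maximizers form a nonempty compact set.} Since $V\le U$, we have $Q(x,y)\le\max_{[x,y]}|\nabla V|$, so $\Lambda<\infty$. It suffices to show that a maximizing sequence of segments cannot shrink to a point $z$. Such a point would satisfy $V(z)\ge U(z)$, hence $z\in\Gamma$, and then $\Lambda\le|\nabla V(z)|=0$.

\emph{Step 3: if $(x,y)$ is a maximizer, then $\nabla u(y)\neq0$ and $[x,y]\subset G\cap\omega$.} Let $e:=(x-y)/|x-y|$. For $0<s<|x-y|$, the inequality $Q(x,y+se)\le\Lambda=Q(x,y)$ reads $U(y+se)-U(y)\ge\Lambda s$. Thus $\nabla U(y)\cdot e\ge\Lambda>0$, and in the same way $\nabla V(x)\cdot e\ge\Lambda$. So no maximizer has an endpoint on $\Gamma$. If an intermediate point $z$ of $[x,y]$ were on $\Gamma$, then $U(z)=V(z)$ would give
\[
\Lambda\,|x-y|=Q(x,z)\,|x-z|+Q(z,y)\,|z-y| ,
\]
making $(x,z)$ a maximizer with an endpoint on $\Gamma$. Finally, $[x,y]$ misses $\partial\omega$ by the choice of $r$.

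Now take a maximizer $(x,y)$ with largest $x_1$. Since $G\cap\omega$ is open, $(x+h,y+h)$ is admissible for every small $h$, and by Lemma \ref{l:slide} it is again a maximizer. This contradiction shows that $G$ is empty, that is, $u=v$.
\qed

\end{document}
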